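\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\htp}{\simeq}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\MM}{\mathcal M}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A parity count for the quantum cap product]{A parity count for the\\ quantum cap product on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Seidel proved that the quantum cap product on the symplectic Floer homology of a
surface mapping class detects whether that class is trivial. We give a short proof,
by writing down an explicit nullhomotopy.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected oriented surface of genus at least two,
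$\omega$ is an area form on it, and $\Gamma$ is its mapping class group. To each
$g \in \Gamma$, Seidel \cite{seidel} associates the Floer homology
$HF_*(g) = HF_*(\phi)$ of a monotone area-preserving representative $\phi$. This is
a vector space over $\Z/2$, on which $H^*(M;\Z/2)$ acts by the quantum cap product.
For the trivial class $g = e$ one recovers the classical cap product on
$H_*(M;\Z/2)$, so the top cohomology acts nontrivially. The main theorem of
\cite{seidel} says that this happens for no other mapping class.

\begin{theorem}[Seidel] \label{th:one}
If $g \neq e$, then $H^2(M;\Z/2)$ annihilates $HF_*(g)$.
\end{theorem}

There is a companion result in degree one. We write $\htp$ for free homotopy of maps
$S^1 \rightarrow M$; in particular, loops are oriented.

\begin{theorem}[Seidel] \label{th:two}
If $a \in H^1(M;\Z/2)$ does not annihilate $HF_*(g)$, then some loop $l$ in $M$
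satisfies both $g(l) \htp l$ and $\langle a,[l] \rangle = 1$.
\end{theorem}

The original proof passes to an infinite covering of $M$. It sets up Morse cohomology
with infinite cochains on that covering and identifies it with singular cohomology.
It then constructs a second cap product through which the first one factors, and
uses Teichm\"uller space to exclude compact components of the covering. Another route
to Theorem \ref{th:one} is through the computation of the whole module $HF_*(g)$ by
Gautschi \cite{gautschi} and Cotton-Clay \cite{cotton-clay}, which rests on the
Nielsen-Thurston classification and on neck stretching.

The proof given here needs none of these constructions. Its starting point is that a
single curve moved by $g$ is enough to make the point class act trivially. That case
and the degree one case are covered by the same statement:

\begin{lemma} \label{th:main}
Let $\phi$ be monotone. Let $V$ be either $M$ or a smooth simple closed curve in $M$,
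and let $C \subset V$ be a mod $2$ cycle of codimension one. Suppose that
\begin{equation} \label{eq:even}
l \cdot C = 0 \in \Z/2 \quad
\text{for all $l: S^1 \rightarrow V$ such that $\phi(l) \htp l$ in $M$,}
\end{equation}
the intersection number being taken in $V$. Then the class in $H^*(M;\Z/2)$ which is
Poincar\'e dual to $C$ annihilates $HF_*(\phi)$.
\end{lemma}

Condition \eqref{eq:even} allows one to label the Floer trajectories passing through
$V$ by $0$ and $1$, in such a way that the label changes exactly when the point of
passage crosses $C$. Counting the isolated trajectories with label $1$ gives a
nullhomotopy of the cap action of $C$. Theorem \ref{th:two} is the case $V = M$, and
Theorem \ref{th:one} is the case of a point on a curve moved by $g$.

Beyond the definition of the objects in the theorems, we quote two textbook results.
One is the description of broken trajectories which underlies $\partial^2 = 0$. The
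other is the Alexander method, which serves only to find a curve moved by $g$.

{\em Acknowledgments.}
Two observations are taken from \cite{seidel}: a closed family of paths from
$\phi(x)$ to $x$ yields a loop with $\phi(l) \htp l$, and closed geodesics allow one
to cancel powers in such a relation. Seidel in turn credits Viterbo \cite{viterbo}
for the idea of his refined product. For $V = M$ our nullhomotopy is a diagonal
matrix, and is the familiar device by which coboundaries are shown to act trivially
on a Floer complex; see for instance Ozsv\'ath-Szab\'o \cite[Section 4]{os}, and
compare the treatment of the degree one action in \cite[Section 2]{cotton-clay}.
Moving a point constraint along a path to obtain a chain homotopy is also standard.
What we add is the use of a closed path moved by $g$, together with the labelling.

\section{Two topological preliminaries\label{sec:topo}}

(a) Let $\phi$ be an orientation-preserving diffeomorphism of $M$. We use the
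Alexander method in the following form \cite[Propositions 1.10 and 2.8]{fm}. Let
$D_1,\dots,D_m$ be essential simple closed curves, pairwise nonisotopic and in minimal
position, no three of which intersect pairwise, and whose complement is a union of
discs. If $\phi(D_i)$ is homotopic to $D_i$ for all $i$, then $\phi$ can be isotoped to
preserve every $D_i$. If the resulting automorphism of the graph $\bigcup_i D_i$ fixes
all vertices and all oriented edges, then $[\phi] = e$.

Apply this to a standard chain of $m = 2\,\mathrm{genus}(M)$ oriented curves.
Consecutive curves cross once, all other pairs are disjoint, their classes form a
basis of $H_1(M;\Z)$, and the complement is a disc. Suppose that
$\phi(D_i) \htp D_i$ for all $i$, and isotope $\phi$ to preserve each $D_i$. It
preserves their orientations, because $[D_i] \neq -[D_i]$. It fixes each vertex,
since that is the only point of some $D_i \cap D_{i+1}$. Hence it fixes each oriented
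edge, and $[\phi] = e$.

So if $[\phi] \neq e$, one of these curves, call it $D$, satisfies
$\phi(D) \not\htp D$. Then also $\phi(D)^k \not\htp D^k$ for every $k \neq 0$.
Otherwise, by uniqueness of the closed geodesic in a free homotopy class for a
hyperbolic metric, the geodesics representing $\phi(D)$ and $D$ would have the same
$k$-fold iterate, and would therefore coincide. Since a loop of degree $k$ in $D$ is
homotopic to $D^k$, we obtain:

\begin{lemma} \label{th:curve}
If $[\phi] \neq e$, there is a smooth simple closed curve $D \subset M$ such that
every $l: S^1 \rightarrow D$ with $\phi(l) \htp l$ in $M$ has degree zero. \qed
\end{lemma}

(b) Let $C \subset V$ be as in Lemma \ref{th:main}. Concretely, $C$ is a finite set if
$V$ is a curve, and a finite embedded graph with even valences if $V = M$. A
continuous path $c$ in $V$ with endpoints outside $C$ has an intersection number
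$c \cdot C \in \Z/2$, namely the value on $c$ of the class in
$H^1(V,V \setminus C;\Z/2)$ dual to $C$. This number is additive under concatenation,
and it counts the crossings when these are transverse and avoid the vertices of the
graph. Put
\[
\Lambda = \{ y \in C^\infty(\R,M) \;|\; y(t) = \phi(y(t+1)) \}, \qquad
\ev(y) = y(1), \qquad \Lambda^V = \ev^{-1}(V).
\]
If $r \mapsto y_r$ is a loop in $\Lambda^V$ and $l(r) = y_r(1)$, then the loops
$r \mapsto y_r(t)$, for $0 \leq t \leq 1$, form a homotopy from $\phi(l)$ to $l$.
Assuming \eqref{eq:even}, it follows that
\begin{equation} \label{eq:loops}
(\ev \circ \gamma) \cdot C = 0 \quad \text{for every loop $\gamma$ in $\Lambda^V$.}
\end{equation}
In each path component of $\Lambda^V$ which meets $\ev^{-1}(V \setminus C)$, choose a
base point in that subset. For $y \in \ev^{-1}(V \setminus C)$, take a path $\gamma$
in $\Lambda^V$ from the base point of its component to $y$, and set
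$h(y) = (\ev \circ \gamma) \cdot C$. By \eqref{eq:loops}, the choice of $\gamma$ does
not matter. By additivity, any path $\gamma$ in $\Lambda^V$ between two such points
$y,y'$ then satisfies $(\ev \circ \gamma) \cdot C = h(y) + h(y')$. A compact
one-manifold is a finite union of arcs and circles, so this and \eqref{eq:loops} give:

\begin{lemma} \label{th:labels}
Assume \eqref{eq:even}. Then there is a function
$h: \ev^{-1}(V \setminus C) \rightarrow \Z/2$ such that
\[
(\ev \circ \rho) \cdot C = \sum_{\nu \in \partial N} h(\rho(\nu))
\]
whenever $N$ is a compact one-manifold and $\rho: N \rightarrow \Lambda^V$ is a
continuous map with $\ev(\rho(\partial N)) \cap C = \emptyset$. \qed
\end{lemma}

\section{Floer homology\label{sec:floer}}

We recall the definition, with the conventions of \cite{seidel}. An area-preserving
$\phi$ determines two classes in the second real cohomology of its mapping torus: the
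one induced by $\omega$, and the Euler class of the vertical tangent bundle. It is
called monotone if the first is a multiple of the second. Fix such a $\phi$. Choose
closed one-forms $b_t$ with $b_{t+1} = \phi^*b_t$ and
$\int_0^1 [b_t]\,dt \in \im(\id - \phi^*)$, and let $X_t$ be the $\omega$-dual vector
fields. Choose also compatible almost complex structures $J_t$ with
$J_{t+1} = \phi^*J_t$. Both choices are taken to be generic.

The complex $CF_*(\phi)$ has a basis over $\Z/2$ indexed by the finite set $\ZZ$ of
those $y \in \Lambda$ which satisfy $dy/dt = X_t(y)$. For $y_\pm \in \ZZ$, let
$\MM_k(y_-,y_+)$ be the $k$-dimensional manifold of solutions
$u: \R^2 \rightarrow M$, of Fredholm index $k$, of
\[
u(s,\cdot) \in \Lambda, \qquad
\partial_s u + J_t(u)(\partial_t u - X_t(u)) = 0, \qquad
\lim_{s \rightarrow \pm\infty} u(s,\cdot) = y_\pm.
\]
We write $\MM_k$ for the union over all $y_\pm$. The group $\R$ acts by translation
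in $s$. Set
\[
\rho(u) = u(0,\cdot) \in \Lambda, \qquad \eta(u) = \ev(\rho(u)) = u(0,1) \in M,
\]
and call the path $s \mapsto u(s,1)$ the {\em track} of $u$.

Two solutions with the same limits and index close up to a torus in the mapping torus
on which the Euler class vanishes, so by monotonicity they have the same energy. There
is no bubbling, as $\pi_2(M) = 0$. The usual compactness and gluing theorems
therefore apply (see \cite{floer} or \cite[Chapter 9]{ad}, and \cite{ds} for twisted
periodicity conditions). They say the following.

\begin{itemize}
\item[(F1)] $\MM_0$ consists of the $s$-independent solutions, and $\MM_1/\R$ is
finite.
\item[(F2)] $\MM_2(y_-,y_+)/\R$ is the interior of a compact one-manifold, whose
boundary is the set of all pairs
$([v],[w]) \in \MM_1(y_-,y)/\R \times \MM_1(y,y_+)/\R$ with $y \in \ZZ$.
\end{itemize}

Convergence $[u_j] \rightarrow ([v],[w])$ has its usual meaning. There are $s_j,s_j'$
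with $s_j' - s_j \rightarrow \infty$, such that the translates of $u_j$ by $s_j$ and
$s_j'$ converge in $C^\infty_{loc}$ to $v$ and $w$. Moreover, given a neighbourhood of
$\ev(\ZZ)$, there is an $R$ such that for large $j$ the track of $u_j$ lies in that
neighbourhood whenever $|s-s_j|,|s-s_j'| \geq R$. The same holds, with one sequence
of translates, for convergence to an interior point. With
$n(y_-,y_+) = \#(\MM_1(y_-,y_+)/\R) \in \Z/2$, the differential is
$\partial\gen{y_-} = \sum_{y_+} n(y_-,y_+)\gen{y_+}$, and its homology is
$HF_*(\phi)$.

For a subset $A \subset M$, write $\MM_k^A = \MM_k \cap \eta^{-1}(A)$. The next
statement is the standard reason why counting trajectories through $V$ gives a chain
map. We include its derivation from (F1) and (F2).

\begin{lemma} \label{th:ends}
Let $V = M$ and $d = 1$; or let $V$ be a simple closed curve transverse to $\eta$ on
$\MM_0,\MM_1,\MM_2$, and $d = 2$. Then $\MM_{d-1}^V$ is finite, and
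$\MM_d^V(y_-,y_+)$ is the interior of a compact one-manifold $N$ with
\begin{align*}
\partial N = {} & \bigsqcup_{y \in \ZZ} \MM_1(y_-,y)/\R \times \MM^V_{d-1}(y,y_+) \\
& \sqcup \bigsqcup_{y \in \ZZ} \MM^V_{d-1}(y_-,y) \times \MM_1(y,y_+)/\R.
\end{align*}
The map $\rho$ extends continuously to $N \rightarrow \Lambda^V$. Its value at a
boundary point is $\rho(v)$, where $v$ is the component lying in $\MM^V_{d-1}$.
\end{lemma}

\begin{proof}
Let $V = M$. By (F1), $\MM_1(y_-,y_+)$ is a finite union of $\R$-orbits. Add two
endpoints to each; at these, $\rho$ tends to $y_-$ and $y_+$.

Let $V$ be a curve. For $k = 1,2$, a point of $\MM_k^V$ is the same as an element of
$\MM_k/\R$ together with a moment at which its track meets $V$. Transversality on
$\MM_0$ and $\MM_1$ says that $V$ avoids $\ev(\ZZ)$ and is transverse to the tracks of
index one. Hence $\MM_1^V$ is finite. Now use the description of convergence, with a
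neighbourhood of $\ev(\ZZ)$ disjoint from $V$. It shows that the projection
$\MM_2^V \rightarrow \MM_2/\R$ is proper. It also shows that for $[u]$ close to
$([v],[w])$, the track of $u$ is transverse to $V$, and its crossings correspond, in
order, to those of $v$ followed by those of $w$. Over that end of $\MM_2/\R$ the
projection is thus a trivial covering, with one sheet for each crossing of $v$ or $w$.
Along a sheet, $u$ converges in $C^\infty_{loc}$ to the translate of $v$ or $w$ which
has that crossing at $s = 0$. Add one endpoint to each sheet.
\end{proof}

\section{Quantum cap product}

The action of $a \in H^d(M;\Z/2)$, for $d = 1,2$, is defined as follows
\cite[Section 4]{seidel}. Take a Morse-Smale gradient field $\nabla f$ on $M$ whose
unstable manifolds are transverse to $\eta$ on every $\MM_k$. In particular, the local
maxima of $f$ are regular values of $\eta$, and so are missed by $\eta(\MM_0)$ and
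$\eta(\MM_1)$. Represent $a$ by a Morse cocycle, which is a sum of critical points of
index $d$, and let $C$ be the closure of the union of their unstable manifolds. This
is a mod $2$ cycle Poincar\'e dual to $a$. For $d = 1$ it is a graph, and the only
points added in taking the closure are its vertices, which are local maxima. For
$d = 2$ and $a \neq 0$ one can take $C$ to be a single local maximum $p$. The action
of $a$ on $HF_*(\phi)$ is induced by the chain map
\[
Q_C\gen{y_-} = \sum_{y_+} \#\MM_d^C(y_-,y_+)\,\gen{y_+}.
\]

\begin{proof}[Proof of Lemma \ref{th:main}]
Neither the hypothesis nor the conclusion changes if we replace $C$ by a homologous
cycle in $V$, or move the pair $(V,C)$ by an isotopy of $M$. If $V = M$, we set
$d = 1$ and take $C$ to be a graph of the kind just described. If $V$ is a curve, we
set $d = 2$. There is nothing to prove if $C$ is nullhomologous, so we may assume that
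$C = \{p\}$. We may also assume that $V$ is transverse to $\eta$. Indeed, in a tubular
neighbourhood, replace $V$ by the graph of $\epsilon\beta$, where
$\beta: V \rightarrow [0,1]$ is smooth and vanishes only at $p$. For almost all small
$\epsilon$, Sard's theorem gives transversality away from $p$. At $p$ it is automatic,
since $p$ is a regular value.

In both cases $\eta(\MM_{d-1}^V)$ misses $C$, while $\eta: \MM_d^V \rightarrow V$
meets $C$ transversally, at the points of $\MM_d^C$. Take $h$ from Lemma
\ref{th:labels}, and define
\[
\kappa(y_-,y_+) = \sum_{v \in \MM^V_{d-1}(y_-,y_+)} h(\rho(v)), \qquad
K\gen{y_-} = \sum_{y_+} \kappa(y_-,y_+)\gen{y_+}.
\]
Lemma \ref{th:labels}, applied to the map $\rho: N \rightarrow \Lambda^V$ of Lemma
\ref{th:ends}, gives the following equalities in $\Z/2$:
\begin{align*}
\#\MM_d^C(y_-,y_+) & = (\ev \circ \rho) \cdot C
= \sum_{\nu \in \partial N} h(\rho(\nu)) \\
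& = \sum_y n(y_-,y)\,\kappa(y,y_+) + \sum_y \kappa(y_-,y)\,n(y,y_+).
\end{align*}
In other words $Q_C = K \partial + \partial K$, so $Q_C$ induces zero on homology.
\end{proof}

The two theorems now follow. Let $\phi$ be a monotone representative of $g$. If
$g \neq e$, take $V$ to be the curve $D$ of Lemma \ref{th:curve}, and $C$ a point on
it. For a loop $l$ in $D$, the number $l \cdot C$ is its degree mod $2$, so
\eqref{eq:even} holds. The Poincar\'e dual of a point generates $H^2(M;\Z/2)$, and
Lemma \ref{th:main} gives Theorem \ref{th:one}. For Theorem \ref{th:two}, take $V = M$
and $C$ dual to $a$, so that $l \cdot C = \langle a,[l] \rangle$. If $a$ acts
nontrivially then \eqref{eq:even} must fail, which means that some loop satisfies
$\phi(l) \htp l$ and $\langle a,[l] \rangle = 1$. \qed

\end{document}
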